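\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\tf}{\widetilde f}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\df}[1]{{\bf #1}}

\title[Data processing and operator convexity]
{Data processing for quantum $f$-divergences forces operator convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

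\begin{document}

\begin{abstract}
By a theorem of Petz, the quantum $f$-divergence of an operator convex
function $f$ does not increase under quantum channels. This article proves the
converse, with no regularity or growth assumption on $f$. Separate convexity of
the divergence, which governs thermal operations, is shown to be strictly
weaker, as is data processing in any fixed dimension. The convex functions for
which data processing holds up to a constant are also determined.
\end{abstract}

\maketitle

\section{Introduction}

Many of the quantities used to compare probability distributions in statistics
and information theory come from a single formula. Given $f:(0,\infty)\to\R$,
the $f$-divergence of two probability vectors with positive entries is
\[
 S_f(p\|q)=\sum_i q_i\, f(p_i/q_i).
\]
Its basic property is the data processing inequality: it does not increase when
the same stochastic matrix is applied to $p$ and to $q$. This holds precisely
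when $f$ is convex \cite{AS66,Csi67}.

In quantum theory, probability vectors are replaced by positive matrices of
trace one and stochastic matrices by channels. For positive definite matrices
with spectral resolutions $A=\sum_a aP_a$ and $B=\sum_b bQ_b$, the
\df{quantum $f$-divergence} of Petz \cite{Pet86} is
\begin{equation}\label{e:Sf}
 S_f(A\|B)=\sum_{a,b} b\,f(a/b)\,\tr(P_aQ_b).
\end{equation}
For example, $x\log x$ gives the relative entropy $\tr A(\log A-\log B)$, and
$x^\alpha$ gives the quantity $\tr A^\alpha B^{1-\alpha}$ behind the R\'enyi
divergences.

A function $g:(0,\infty)\to\R$ is \df{matrix convex of order $n$} if
$X\mapsto g(X)$ is convex, in the semidefinite order, on positive definite
$n\times n$ matrices. It is \df{operator convex} if this is so for every $n$.
Such functions are scarce. They are exactly the functions of the form
\begin{equation}\label{e:kraus}
 g(x)=g(1)+g'(1)(x-1)+(x-1)^2
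 \left(c+\int_{[0,\infty)}\frac{d\nu(\lambda)}{x+\lambda}\right),
\end{equation}
where $c\ge0$ and $\nu$ is a positive measure with
$\int(1+\lambda)^{-1}d\nu<\infty$; see \cite{Kra36,LR99} and
\cite[\S2.2]{HM17}.

Extending results of Lieb \cite{Lie73} and Lindblad \cite{Lin75}, Petz showed
that operator convexity of $f$ gives data processing for $S_f$. His theorem is
used in quantum error correction \cite{HMPB11,HM17} and information geometry
\cite{Pet96,LR99}, and it has been carried over to von Neumann algebras
\cite{Hia18} and to optimized divergences \cite{Wil18}. Whether operator
convexity can be dispensed with, as it can for commuting matrices, is left open
by Hiai, Mosonyi, Petz and B\'eny in the closing remarks of \cite{HMPB11}.

Converses are known for matrix-valued relatives of $S_f$ such as the operator
perspective \cite[Appendix~A]{HM17}, and for power functions, where even a
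two-parameter family is understood \cite{Zha20}. The case in which $f(x)$ stays
bounded at $0$, or $f(x)/x$ at $\infty$, is elementary; see
Remark~\ref{r:easy}. For general $f$, the strongest necessary condition we know
of is due to Petz \cite{Pet96} and Lesniewski and Ruskai \cite{LR99}. If $f$ is
smooth, then the Hessian of $S_f$ along $A=B$ is a Riemannian metric, and the
classification of monotone metrics forces $f+\tf$ to be operator convex. Here
\[
 \tf(x)=x\,f(1/x)
\]
is the \df{transpose} of $f$. This condition places no restriction on $f-\tf$.

Theorem~\ref{t:main} below settles the question: operator convexity is
necessary. The starting point is a device that Jury, Klep, Mancuso, McCullough
and Pascoe use to characterize partially convex noncommutative rational
functions \cite[\S2.3]{JKMMP22}, building on \cite{HMV06}. They disaggregate
the variables, evaluating a Hessian at the direct sum of two unrelated points
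in an off-diagonal direction, and read a positivity condition from one corner
of the result. We do the same with $S_f$. Since $S_f$ is a trace, the two
corners appear added together, and we separate them by analytic continuation.

\subsection{Main results}
Let $\PP_n$ denote the positive definite $n\times n$ complex matrices. A
\df{state} is an element of some $\PP_n$ with trace one. A \df{channel} is a
completely positive trace preserving map $\Phi:M_n(\C)\to M_m(\C)$. We also
require $\Phi(I)\succ0$, which can be arranged by shrinking the target, so that
channels send states to states. A \df{pinching} is a channel
$Z\mapsto PZP+(I-P)Z(I-P)$, where $P$ is an orthogonal projection. The
\df{data processing inequality} reads
\begin{equation}\label{e:dpi}
 S_f\big(\Phi(\rho)\,\|\,\Phi(\sigma)\big)\le S_f(\rho\|\sigma).
\end{equation}
Matrices of all sizes are allowed unless a bound is stated.

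\subsubsection{The converse of Petz's theorem}

\begin{theorem}\label{t:main}
For a continuous function $f:(0,\infty)\to\R$, the following are equivalent.
\begin{enumerate}[\rm (1)]
\item\label{i:oc} $f$ is operator convex;
\item\label{i:dpi} inequality \eqref{e:dpi} holds for all states $\rho,\sigma$
 and all channels $\Phi$;
\item\label{i:gibbs} it holds for all states $\rho,\sigma$ and all channels
 with $\Phi(\sigma)=\sigma$;
\item\label{i:pinch} it holds for all states $\rho,\sigma$ and all pinchings;
\item\label{i:jc} $S_f$ is jointly convex on pairs of states.
\end{enumerate}
Items \ref{i:oc} and \ref{i:dpi} are equivalent without the assumption of
continuity.
\end{theorem}

The theorem extends to nonlinear divergences. Let $\cM$ denote the convex set
of finitely supported probability measures on $(0,\infty)$ with mean one. A
pair of states $\rho=\sum aP_a$, $\sigma=\sum bQ_b$ determines the measure
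\[
 \mu_{\rho,\sigma}=\sum_{a,b}b\,\tr(P_aQ_b)\,\delta_{a/b}\in\cM,
\]
which is the law of the likelihood ratio of their Nussbaum--Szko\l a
distributions \cite{NS09}. Thus $S_f(\rho\|\sigma)=\int f\,d\mu_{\rho,\sigma}$.
Call $\Psi:\cM\to\R$ \df{differentiable} if for each $\mu\in\cM$ there is a
function $f_\mu$ such that, for all $\mu'\in\cM$,
\[
 \lim_{\epsilon\downarrow0}
 \frac{\Psi((1-\epsilon)\mu+\epsilon\mu')-\Psi(\mu)}{\epsilon}
 =\int f_\mu\,d(\mu'-\mu).
\]

\begin{corollary}\label{c:nonlinear}
Suppose $\Psi$ is differentiable. The divergence
$(\rho,\sigma)\mapsto\Psi(\mu_{\rho,\sigma})$ is nonincreasing under all
channels if and only if every $f_\mu$ is operator convex.
\end{corollary}

No bound can be placed on the size of the matrices in Theorem~\ref{t:main}.

\begin{proposition}\label{p:dimension}
For each $n$ there is a real analytic $f$ that is not operator convex, but
satisfies \eqref{e:dpi} whenever the input and output of $\Phi$ have size at
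most $n$.
\end{proposition}

\subsubsection{Partial convexity and thermal operations}
We say $S_f$ is \df{partially convex} if $A\mapsto S_f(A\|B)$ is convex on
$\PP_n$ for each $n$ and $B\in\PP_n$. It is \df{biconvex} if it is also convex
in $B$ for each fixed $A$. A \df{thermal operation} for a state $\sigma$ is a
channel
\[
 \Phi(Z)=\tr_2\big(U(Z\otimes\tau)U^*\big),
\]
where $\tau$ is a state, $U$ is a unitary commuting with $\sigma\otimes\tau$,
and $\tr_2$ is the partial trace over the second factor \cite{JWZGB00}. Thermal
operations fix $\sigma$, but not every channel fixing $\sigma$ is thermal
\cite{FOR15}. The next result shows that $f$-divergences detect the difference.

\begin{theorem}\label{t:partial}
\mbox{}
\begin{enumerate}[\rm (1)]
\item\label{i:thermal} Suppose $f$ is continuously differentiable. Then $S_f$
is partially convex if and only if \eqref{e:dpi} holds for all states
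$\rho,\sigma$ and all thermal operations for $\sigma$.
\item\label{i:example} For
\begin{equation}\label{e:example}
 f(x)=(x-1)\log x+\frac{x(1-x)}{(1+x)^2},
\end{equation}
the divergence $S_f$ is biconvex and $f+\tf$ is operator convex, but $f$ is not
operator convex.
\end{enumerate}
\end{theorem}

In particular, the function \eqref{e:example} passes the test of
\cite{Pet96,LR99} and gives a monotone for all thermal operations. By
Theorem~\ref{t:main}, it nevertheless violates \eqref{e:dpi} for some channel
that fixes $\sigma$.

\subsubsection{Data processing up to a constant}
Subtracting from a convex function $f$ a supporting line at $1$ changes $S_f$,
on states, only by the constant $f(1)$. Hence we may suppose $f\ge0$ and
$f(1)=0$, and ask for an inequality
\begin{equation}\label{e:cdpi}
 S_f\big(\Phi(\rho)\,\|\,\Phi(\sigma)\big)\le C\,S_f(\rho\|\sigma)
\end{equation}
with $C$ independent of the dimension. Up to equivalence, this produces no new
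divergences. In contrast with Proposition~\ref{p:dimension}, the matter is
decided by $3\times3$ matrices.

\begin{theorem}\label{t:constant}
Suppose $f:(0,\infty)\to[0,\infty)$ is convex with $f(1)=0$, and let
$k(x)=f(x)/(x-1)^2$ for $x\ne1$. The following are equivalent, where $C$
denotes a constant that may differ from item to item.
\begin{enumerate}[\rm (1)]
\item\label{i:c-all} Inequality \eqref{e:cdpi} holds for all states and all
 channels;
\item\label{i:c-three} it holds whenever the input and output of $\Phi$ have
 size at most three;
\item\label{i:c-k} $k(y)\le C\max\{1,x/y\}\,k(x)$ for all $x,y\ne1$;
\item\label{i:c-oc} there is an operator convex $g$ with $g\le f\le Cg$.
\end{enumerate}
\end{theorem}

For instance, no constant works for $|x-1|$, or for $x^\alpha-1-\alpha(x-1)$
with $\alpha>2$.

\section{An off-diagonal Hessian}\label{s:hessian}

This section extracts a family of operator convex functions from the data
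processing inequality. The result is Proposition~\ref{p:disaggregate}.

\subsection{Preliminaries}
Let $F(a,b)=b\,f(a/b)$. If $(u_i)$ and $(v_j)$ are orthonormal eigenbases of
$A$ and $B$, with eigenvalues $a_i$ and $b_j$, then
\begin{equation}\label{e:basis}
 S_f(A\|B)=\sum_{i,j}F(a_i,b_j)\,|\langle u_i,v_j\rangle|^2.
\end{equation}
Consequently $S_f$ is invariant under simultaneous unitary conjugation,
positively homogeneous of degree one, and additive over direct sums. Moreover,
\[
 S_{\tf}(A\|B)=S_f(B\|A),\qquad S_f(A\otimes\tau\|B\otimes\tau)=S_f(A\|B)
\]
for every state $\tau$. Given channels $\Phi$ and $\Phi'$, we write
$\Phi\oplus\Phi'$ for the channel that deletes the off-diagonal blocks of a
block $2\times2$ matrix and applies $\Phi$ and $\Phi'$ to its diagonal blocks.

We use Petz's theorem in the following form \cite{Pet86,LR99,HMPB11}; see
\cite[\S3]{HM17} for functions that are unbounded at $0$.

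\begin{theorem}[Petz]\label{t:petz}
If $f$ is operator convex on $(0,\infty)$, then $S_f$ is jointly convex on
$\PP_n\times\PP_n$ for each $n$, and \eqref{e:dpi} holds for all states and all
channels.
\end{theorem}

Let $\Omega=\C\setminus(-\infty,0]$ and, for $g$ smooth, let
\[
 k_g(x)=\frac{g(x)-g(1)-g'(1)(x-1)}{(x-1)^2}.
\]
Two consequences of \eqref{e:kraus} are recorded for later use.

\begin{lemma}\label{l:kraus}
If $g$ is operator convex, then $|g(x)|\le C(x^2+x^{-1})$ for some $C$.
Further, $g$ extends holomorphically to $\Omega$, and $\im k_g(z)\le0$ when
$\im z>0$.
\end{lemma}

\begin{proof}
The bound follows from $x+\lambda\ge(1+\lambda)\min\{1,x\}$. The remaining
claims follow from $k_g(z)=c+\int(z+\lambda)^{-1}d\nu(\lambda)$.
\end{proof}

\subsection{From pinchings to convexity}
It is classical that monotonicity and joint convexity are closely tied
\cite{Lin75,LR99}. The version below also removes the normalization of the
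traces, which is essential in what follows.

\begin{lemma}\label{l:midpoint}
If \eqref{e:dpi} holds for all states and all pinchings, then, for all $n$ and
all $A_1,A_2,B_1,B_2\in\PP_n$,
\begin{equation}\label{e:midpoint}
 2\,S_f\Big(\frac{A_1+A_2}2\,\Big\|\,\frac{B_1+B_2}2\Big)
 \le S_f(A_1\|B_1)+S_f(A_2\|B_2).
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity we may assume that $a=1-\tr(A_1+A_2)$ and $b=1-\tr(B_1+B_2)$ are
positive. Then
\begin{equation}\label{e:padded}
 \rho=A_1\oplus A_2\oplus a,\qquad \sigma=B_1\oplus B_2\oplus b
\end{equation}
are states. Let $W$ be the self-adjoint unitary that exchanges the first two
summands and fixes the third. The map $Z\mapsto\frac12(Z+WZW)$ is the pinching
determined by $\frac12(I+W)$. It replaces both $A_1$ and $A_2$ by their
average, and likewise $B_1$ and $B_2$. Apply \eqref{e:dpi} and cancel $F(a,b)$.
\end{proof}

\subsection{Disaggregating the variables}
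For $s,t>0$, define
\begin{equation}\label{e:G}
 G_{s,t}(x)=f(sx)+x\,f(t/x).
\end{equation}

\begin{proposition}\label{p:disaggregate}
Suppose $f$ is continuous. If \eqref{e:midpoint} holds on $\PP_{n+1}$, then
$G_{s,t}$ is matrix convex of order $n$ for all $s,t>0$.
\end{proposition}

We work at the direct sum of $(sX,X)$ and $(t,1)$. There
$S_f=f(s)\tr X+f(t)$ is affine in $X$, so convexity is inherited by the leading
term of any perturbation that is affine in $X$. The perturbation we use is a
rotation. Fix a unit vector $\xi\in\C^n$ and, for $\theta\in\R$, let
$\kappa=1-\cos\theta$ and
\[
 U_\theta=\begin{pmatrix} I-\kappa\,\xi\xi^* & -(\sin\theta)\,\xi\\
 (\sin\theta)\,\xi^* & \cos\theta\end{pmatrix}.
\]
This unitary on $\C^n\oplus\C$ rotates the span of $\xi\oplus0$ and $0\oplus1$
and fixes its orthogonal complement. For $X\in\PP_n$, set
\[
 A_\theta(X)=U_\theta\,(sX\oplus t)\,U_\theta^*,\qquad B(X)=X\oplus1.
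\]
The derivative of $A_\theta(X)$ at $\theta=0$ is off-diagonal, with upper
corner $(sX-t)\xi$. The next lemma thus plays the part of the Hessian
computation in \cite[\S2.3]{JKMMP22}. It does not require derivatives of $f$.

\begin{lemma}\label{l:expansion}
There are real affine functions $\ell_\theta$ and a function $R:\PP_n\to\R$,
the latter independent of $\theta$, such that
\begin{equation}\label{e:expansion}
 S_f\big(A_\theta(X)\|B(X)\big)=\ell_\theta(X)
 +(\sin\theta)^2\,\langle G_{s,t}(X)\xi,\xi\rangle+\kappa^2R(X).
\end{equation}
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_n$ be an orthonormal eigenbasis of $X$ with eigenvalues $x_i$,
let $e_0=0\oplus1$, and put $p_i=|\langle\xi,e_i\rangle|^2$. The vectors
$e_i$ and $e_0$ are eigenvectors of $B(X)$ for $x_i$ and $1$. The vectors
$U_\theta e_i$ and $U_\theta e_0$ are eigenvectors of $A_\theta(X)$ for $sx_i$
and $t$. For $1\le i,j\le n$,
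\begin{align*}
 |\langle U_\theta e_i,e_j\rangle|^2
   &=\delta_{ij}(1-2\kappa p_i)+\kappa^2p_ip_j,\\
 |\langle U_\theta e_i,e_0\rangle|^2=|\langle U_\theta e_0,e_i\rangle|^2
   &=p_i\sin^2\theta,\\
 |\langle U_\theta e_0,e_0\rangle|^2&=\cos^2\theta.
\end{align*}
Substitute into \eqref{e:basis}, using $F(sx_i,x_i)=f(s)x_i$ and
$F(sx_i,1)+F(t,x_i)=G_{s,t}(x_i)$. The result is \eqref{e:expansion} with
\begin{align*}
 \ell_\theta(X)&=f(s)\big(\tr X-2\kappa\langle X\xi,\xi\rangle\big)
   +f(t)\cos^2\theta,\\
 R(X)&=\sum_{i,j}F(sx_i,x_j)\,p_ip_j.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:disaggregate}]
The map $X\mapsto(A_\theta(X),B(X))$ is affine, so the left side of
\eqref{e:expansion} is midpoint convex in $X$. For $0<\theta<\pi$, subtracting
$\ell_\theta$ and dividing by $\sin^2\theta$ shows that
\[
 X\mapsto\langle G_{s,t}(X)\xi,\xi\rangle+\tan^2(\theta/2)\,R(X)
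\]
is midpoint convex. Let $\theta\to0$. The limit
$\langle G_{s,t}(X)\xi,\xi\rangle$ is midpoint convex and continuous, hence
convex, and $\xi$ was arbitrary.
\end{proof}

\begin{remark}\label{r:easy}\rm
If $f$ has a finite limit at $0$, then $x\,f(t/x)$ tends to a linear function
as $t\to0$, so $f$ itself is matrix convex of order $n$. If $f(x)/x$ has a
finite limit at $\infty$, the same applies to $\tf$, and $f$ is operator convex
exactly when $\tf$ is \cite[Appendix~A]{HM17}. The real issue is with functions
such as \eqref{e:example}, for which both limits are infinite.
\end{remark}

\begin{remark}\rm
The function $G_{1,1}=f+\tf$ is the one found in \cite{Pet96,LR99}, and block
matrices with off-diagonal tangent vectors already appear in \cite{Pet96}. For
smooth $f$, the case $s=t$ can also be reached by applying those results to
$x\mapsto f(sx)$, once the trace normalization has been removed.
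\end{remark}

\section{The characterization of monotone $f$-divergences}\label{s:main}

Subsection~\ref{s:separate} separates the two summands in \eqref{e:G}. The
proofs of Theorem~\ref{t:main}, Corollary~\ref{c:nonlinear} and
Proposition~\ref{p:dimension} occupy the subsections after it.

\subsection{Separating the two corners}\label{s:separate}

\begin{proposition}\label{p:separate}
If $f:(0,\infty)\to\R$ is convex and $f(sx)+x\,f(s/x)$ is an operator convex
function of $x$ for every $s>0$, then $f$ is operator convex.
\end{proposition}

The idea is that the value of $f(sz)+z\,f(s/z)$ at $z=-1$ is the jump of $f$
across the negative axis at $-s$. Since $f$ is not yet known to be analytic,
two lemmas are needed. Call $f:(0,\infty)\to\R$ \df{tame} if $f(x)=h(\log x)$
for an entire function $h$, and if the resulting extension $f(z)=h(\log z)$
satisfies
\begin{equation}\label{e:tame}
 |f(z)|\le C\big(|z|^2+|z|^{-1}\big),\qquad z\in\Omega.
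\end{equation}
Here $\log$ is the principal branch. A tame function is continuous up to each
side of the negative axis, and its boundary values
$f(-\lambda\pm i0)=h(\log\lambda\pm i\pi)$ are complex conjugates.

\begin{lemma}\label{l:smooth}
A function that satisfies the hypotheses of Proposition~\ref{p:separate} is a
pointwise limit of tame functions that satisfy them.
\end{lemma}

\begin{proof}
By convexity $f(x)\ge-C(1+x)$ for some $C$, and hence $\tf(x)\ge-C(1+x)$ as
well. Lemma~\ref{l:kraus} bounds $f+\tf=G_{1,1}$ from above. It follows that,
with a new constant,
\begin{equation}\label{e:growth}
 |f(x)|\le C(x^2+x^{-1}),\qquad x>0.
\end{equation}
For $\delta>0$, let $\gamma_\delta(\zeta)=(2\pi\delta)^{-1/2}e^{-\zeta^2/2\delta}$
and
\[
 h_\delta(\zeta)=\int_\R f(e^u)\,\gamma_\delta(\zeta-u)\,du,\qquad
 f_\delta(x)=h_\delta(\log x)=\int_\R f(xe^{-u})\,\gamma_\delta(u)\,du.
\]
Since $|\gamma_\delta(u+iv)|=e^{v^2/2\delta}\gamma_\delta(u)$,
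inequality~\eqref{e:growth} shows that $h_\delta$ is entire and that
$|h_\delta(u+iv)|\le C_\delta(e^{2u}+e^{-u})$ for $|v|\le\pi$. Thus $f_\delta$
is tame. It is convex, being an average of convex functions. Similarly,
\[
 f_\delta(sx)+x\,f_\delta(s/x)
 =\int_\R G_{se^{-u},\,se^{-u}}(x)\,\gamma_\delta(u)\,du
\]
is operator convex. Finally,
$f_\delta(x)=\int f(xe^{-\sqrt\delta u})\gamma_1(u)\,du$ tends to $f(x)$ as
$\delta\to0$, by continuity of $f$ and dominated convergence.
\end{proof}

\begin{lemma}\label{l:cauchy}
If $f$ is tame and convex, and $\im f(-\lambda+i0)\le0$ for all $\lambda>0$,
then $f$ is operator convex.
\end{lemma}

\begin{proof}
The function $k=k_f$ is holomorphic on $\Omega$ and, by convexity, nonnegative
on $(0,\infty)$. By \eqref{e:tame}, $k(z)$ is bounded for $|z|\ge2$ and $zk(z)$
is bounded for $|z|\le\frac12$. Put
\[
 m(\lambda)=-\frac1\pi\im k(-\lambda+i0)
 =-\frac{\im f(-\lambda+i0)}{\pi(1+\lambda)^2}\ge0.
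\]
For $0<r<x<R$, Cauchy's formula on $\{z\in\Omega:r<|z|<R\}$ gives
\[
 k(x)=\frac1{2\pi}\int_{-\pi}^{\pi}
   \frac{k(Re^{i\phi})Re^{i\phi}}{Re^{i\phi}-x}\,d\phi
 +\frac1{2\pi}\int_{-\pi}^{\pi}
   \frac{k(re^{i\phi})re^{i\phi}}{x-re^{i\phi}}\,d\phi
 +\int_r^R\frac{m(\lambda)}{x+\lambda}\,d\lambda.
\]
For fixed $x$, the first two terms are $c_R+O(1/R)$ and $d_r/x+O(r)$, where
\[
 c_R=\frac1{2\pi}\int_{-\pi}^{\pi}k(Re^{i\phi})\,d\phi,\qquad
 d_r=\frac1{2\pi}\int_{-\pi}^{\pi}k(re^{i\phi})re^{i\phi}\,d\phi.
\]
These numbers do not depend on $x$, and they stay bounded as $R\to\infty$ and
$r\to0$. Choose sequences along which $c_R\to c$ and $d_r\to d$. By monotone
convergence,
\[
 k(x)=c+\frac dx+\int_0^\infty\frac{m(\lambda)}{x+\lambda}\,d\lambda,
 \qquad x>0.
\]
In particular, $m(\lambda)/(1+\lambda)$ is integrable. Dominated convergence
now yields $c=\lim_{x\to\infty}k(x)\ge0$ and $d=\lim_{x\to0}xk(x)\ge0$. Hence
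$f$ has the form \eqref{e:kraus}, where $\nu$ is $m(\lambda)\,d\lambda$ plus a
mass $d$ at the origin.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:separate}]
Operator convexity survives pointwise limits, so by Lemma~\ref{l:smooth} we may
assume $f$ is tame. Fix $s>0$. The holomorphic extension of $G=G_{s,s}$ to
$\Omega$ is $f(sz)+z\,f(s/z)$. As $z$ tends to $-1$ from the upper half plane,
$sz$ tends to $-s$ from above and $s/z$ tends to $-s$ from below. Therefore
\[
 G(-1+i0)=f(-s+i0)-f(-s-i0)=2i\,\im f(-s+i0).
\]
By Lemma~\ref{l:kraus}, $\im G(-1+i0)=4\im k_G(-1+i0)\le0$. Thus
$\im f(-s+i0)\le0$ for every $s>0$, and Lemma~\ref{l:cauchy} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
By Theorem~\ref{t:petz}, item~\ref{i:oc} implies items~\ref{i:dpi} and
\ref{i:jc}. Item~\ref{i:dpi} contains items~\ref{i:gibbs} and \ref{i:pinch}. A
pinching is the average of two unitary conjugations, so item~\ref{i:jc} implies
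item~\ref{i:pinch}.

Suppose item~\ref{i:gibbs} holds, and let $\rho,\sigma$ and $\Phi$ be
arbitrary. The channel
\[
 \begin{pmatrix}Z_{11}&Z_{12}\\ Z_{21}&Z_{22}\end{pmatrix}\mapsto
 \begin{pmatrix}\tr(Z_{22})\,\sigma&0\\0&\Phi(Z_{11})\end{pmatrix}
\]
fixes $\frac12(\sigma\oplus\Phi(\sigma))$ and sends
$\frac12(\rho\oplus\Phi(\sigma))$ to $\frac12(\sigma\oplus\Phi(\rho))$. Hence
\[
 f(1)+S_f(\Phi(\rho)\|\Phi(\sigma))\le S_f(\rho\|\sigma)+f(1),
\]
and item~\ref{i:dpi} holds.

Next suppose item~\ref{i:pinch} holds. Lemma~\ref{l:midpoint} gives
\eqref{e:midpoint} for all $n$. The case $n=1$ and $B_1=B_2=1$ shows that the
continuous function $f$ is convex. By Proposition~\ref{p:disaggregate}, every
$G_{s,s}$ is operator convex. By Proposition~\ref{p:separate}, so is $f$.

Finally, let $f$ be any function satisfying item~\ref{i:dpi}. Applying
\eqref{e:dpi} to diagonal $3\times3$ states and the channel that merges the
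first two coordinates gives
\[
 F(a_1+a_2,b_1+b_2)\le F(a_1,b_1)+F(a_2,b_2),
\]
first for small positive arguments and then, by homogeneity, for all of them.
This says that $f$ is convex, and so $f$ is continuous.\qed

\subsection{Proof of Corollary~\ref{c:nonlinear}}
Given $\rho,\sigma$ and $\Phi$, write $\mu_1=\mu_{\rho,\sigma}$ and
$\mu_0=\mu_{\Phi(\rho),\Phi(\sigma)}$.

Suppose the divergence is nonincreasing under channels, and fix
$\mu=\sum q_i\delta_{x_i}\in\cM$ with all $q_i>0$. Let $\rho_0=\diag(q_ix_i)$
and $\sigma_0=\diag(q_i)$. Applying $\mathrm{id}\oplus\Phi$ to the states
$(1-\epsilon)\rho_0\oplus\epsilon\rho$ and
$(1-\epsilon)\sigma_0\oplus\epsilon\sigma$ gives
\[
 \Psi((1-\epsilon)\mu+\epsilon\mu_0)\le\Psi((1-\epsilon)\mu+\epsilon\mu_1),
 \qquad 0<\epsilon<1.
\]
Differentiating at $\epsilon=0$ yields
$\int f_\mu\,d\mu_0\le\int f_\mu\,d\mu_1$. Thus $f_\mu$ satisfies
\eqref{e:dpi}, and it is operator convex by Theorem~\ref{t:main}.

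Conversely, suppose every $f_\mu$ is operator convex, and let
$\mu_t=(1-t)\mu_0+t\mu_1$. The definition of differentiability, applied at
$\mu_t$ with $\mu'=\mu_1$ and with $\mu'=\mu_0$, shows that
$t\mapsto\Psi(\mu_t)$ is differentiable on $[0,1]$ with derivative
$\int f_{\mu_t}\,d(\mu_1-\mu_0)$. By Theorem~\ref{t:petz} this derivative is
nonnegative, so $\Psi(\mu_0)\le\Psi(\mu_1)$.\qed

\subsection{Proof of Proposition~\ref{p:dimension}}
Let $N=2n^2$. Norms on a finite dimensional space are equivalent, so there is a
$K>0$ such that $|p(1)|\le K\int_1^2|p|$ for all polynomials $p$ of degree at
most $N$. Let $\eta=2^{-N}/K$ and $\varphi_\lambda(x)=(x-1)^2/(x+\lambda)$, and
define
\[
 f=\int_1^2\varphi_\lambda\,d\lambda-\eta\,\varphi_1.
\]
Then $k_f(z)=\log(z+2)-\log(z+1)-\eta/(z+1)$, so $\im k_f(-1+iy)\to+\infty$ as
$y\downarrow0$. By Lemma~\ref{l:kraus}, $f$ is not operator convex.

Now suppose the input and output of $\Phi$ have size at most $n$, and let
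\[
 r(\lambda)=S_{\varphi_\lambda}(\rho\|\sigma)
 -S_{\varphi_\lambda}(\Phi(\rho)\|\Phi(\sigma)).
\]
By Theorem~\ref{t:petz}, $r\ge0$ on $[1,2]$. By \eqref{e:basis}, $r=p/q$, where
$p$ is a polynomial of degree at most $N$ and $q$ is a product of at most $N$
factors $\lambda+c$ with $c>0$. On $[1,2]$ we have $p\ge0$ and $q\le2^Nq(1)$.
Hence
\[
 \int_1^2r\ge\frac1{2^Nq(1)}\int_1^2p\ge\eta\,r(1),
\]
which is \eqref{e:dpi} for $f$.\qed

\section{Partial convexity}\label{s:partial}

The proof of Proposition~\ref{p:disaggregate} moves both arguments of $S_f$ at
once. Theorem~\ref{t:partial}, whose two parts are proved here in turn, shows
that this cannot be avoided.

\subsection{Thermal operations}
Suppose $f$ is continuously differentiable, and let $f[x,y]$ denote its first
divided difference. Since $S_f(A\|B)=\sum_b b\tr\big(f(A/b)Q_b\big)$, the
Daleckii--Krein formula \cite[Theorem~V.3.3]{Bha97} shows that the derivative
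of $A\mapsto S_f(A\|B)$ in a hermitian direction $H$ is
$\tr(H\,\Gamma(A,B))$, where
\begin{equation}\label{e:gradient}
 \Gamma(A,B)=\sum_{a,a',b}f[a/b,\,a'/b]\;P_aQ_bP_{a'}.
\end{equation}

\begin{lemma}\label{l:gradient}
If $\tau$ is a state, then
$\Gamma(A\otimes\tau,B\otimes\tau)=\Gamma(A,B)\otimes I$.
\end{lemma}

\begin{proof}
Formula~\eqref{e:gradient} is unchanged if the spectral resolutions are
refined. Write $\tau=\sum_t tT_t$, and use the projections $P_a\otimes T_t$ and
$Q_b\otimes T_t$, with eigenvalues $at$ and $bt$. A product of three of these
vanishes unless all three have the same $t$, and in that case $t$ cancels from
the ratios of the eigenvalues.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:partial}\,\ref{i:thermal}]
Suppose $S_f$ is partially convex and $\Phi$ is the thermal operation given by
$\tau$ and $U$. Let $\omega=U(\rho\otimes\tau)U^*$ and
$\rho'=\tr_2\omega=\Phi(\rho)$. Since $U$ commutes with $\sigma\otimes\tau$, we
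have $S_f(\rho\|\sigma)=S_f(\omega\|\sigma\otimes\tau)$. A convex function lies
above its tangent at $\rho'\otimes\tau$. Thus, by Lemma~\ref{l:gradient},
\[
 S_f(\omega\|\sigma\otimes\tau)\ge S_f(\rho'\|\sigma)
 +\tr\big[(\omega-\rho'\otimes\tau)\,(\Gamma(\rho',\sigma)\otimes I)\big].
\]
The last term is zero because $\tr_2(\omega-\rho'\otimes\tau)=0$. This proves
\eqref{e:dpi}.

For the converse, take $B_1=B_2$ in \eqref{e:padded}, so that $W$ commutes with
$\sigma$. The pinching used there is then the thermal operation given by
$\tau=\frac12I_2$ and $U=I\otimes\diag(1,0)+W\otimes\diag(0,1)$. Hence
\eqref{e:midpoint} holds whenever $B_1=B_2$. As $S_f(A\|B)$ is continuous in
$A$, it is convex in $A$.
\end{proof}

\subsection{A biconvex divergence that is not jointly convex}
For $A\in\PP_n$ with eigenvalues $a_j$, and $H$ hermitian with entries $H_{jl}$
in an orthonormal eigenbasis of $A$, let
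\begin{equation}\label{e:entropy}
 \cE(A,H)=\frac{d^2}{dt^2}\Big|_{t=0}\tr(A+tH)\log(A+tH)
 =2\int_0^\infty\sum_{j,l}\frac{y\,|H_{jl}|^2}{(y+a_j)^2(y+a_l)}\,dy.
\end{equation}
The second equality comes from differentiating
$x\log x=\int_0^\infty\big(\frac x{1+y}-1+\frac y{x+y}\big)\,dy$ under the
integral sign. The next lemma says that the convexity of the entropy absorbs a
large class of perturbations, uniformly in $B$.

\begin{lemma}\label{l:absorb}
Suppose $g$ is real on $(0,\infty)$, holomorphic near the closed right half
plane, and satisfies $|g(z)|\le|z|$ there. For all $A,B\in\PP_n$ and hermitian
$H$,
\[
 \left|\frac{d^2}{dt^2}\Big|_{t=0}S_g(A+tH\|B)\right|
 \le\frac{2\sqrt2}{\pi}\,\cE(A,H).
\]
\end{lemma}

\begin{proof}
Let $M(z)=\sum_b b\,g(z/b)Q_b$, so that $\|M(z)\|\le|z|$, and let
$R_z=(z-A)^{-1}$. By Cauchy's formula, $S_g(A\|B)$ is the integral of
$(2\pi i)^{-1}\tr(R_zM(z))$ around a large half disc in the right half plane.
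The second derivative in question is therefore the integral of
\[
 \frac1{\pi i}\,\tr\big(R_zHR_zHR_z\,M(z)\big)
\]
around the same contour. This expression is $O(|z|^{-2})$, so the contour may
be replaced by the imaginary axis.

Write the middle factor $R_z$ as $|R_z|^{1/2}V|R_z|^{1/2}$ with $V$ unitary.
For $z=iy$, the Cauchy--Schwarz inequality for the trace norm gives
\begin{align*}
 \|R_zHR_zHR_z\|_1&\le\big\|R_zH|R_z|^{1/2}\big\|_2\,
   \big\||R_z|^{1/2}HR_z\big\|_2\\
 &=\sum_{j,l}\frac{|H_{jl}|^2}{|iy-a_j|^2\,|iy-a_l|}
 \le2\sqrt2\,\sum_{j,l}\frac{|H_{jl}|^2}{(|y|+a_j)^2(|y|+a_l)}.
\end{align*}
Multiply by $|y|/\pi$, integrate over $y\in\R$, and compare with
\eqref{e:entropy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:partial}\,\ref{i:example}]
Write $f=f_0+g$, where $f_0(x)=(x-1)\log x$ and $g(x)=x(1-x)/(1+x)^2$. A direct
check gives $\tf=f_0-g$. Hence $f+\tf=2f_0$, which is operator convex because
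$x\log x$ and $-\log x$ are. Moreover,
\[
 S_{f_0}(A\|B)=\tr A\log A-\tr B\log A-\tr A\log B+\tr B\log B.
\]
The second term is convex in $A$ and the last two are affine in $A$, so the
Hessian of $S_{f_0}$ in $A$ is at least $\cE(A,H)$. On the closed right half
plane $|1-z|\le|1+z|$ and $|1+z|\ge1$. Thus Lemma~\ref{l:absorb} applies to
$\pm g$. Since $2\sqrt2<\pi$, both $S_f$ and $S_{\tf}$ are partially convex.
Equivalently, $S_f$ is biconvex.

As $z\to-1$ in the upper half plane, $k_f(z)$ is asymptotic to
$-\frac12(1+z)^{-2}$. Along $z=-1+ye^{i\pi/4}$ its imaginary part therefore
tends to $+\infty$. By Lemma~\ref{l:kraus}, $f$ is not operator convex.
\end{proof}

\section{Data processing up to a constant}\label{s:constant}

Throughout this section $f$ and $k$ are as in Theorem~\ref{t:constant}. The
proof of that theorem combines two explicit channels with a lemma from
interpolation theory.

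\subsection{Two test channels}

\begin{lemma}\label{l:tests}
Suppose item~\ref{i:c-three} of Theorem~\ref{t:constant} holds with constant
$C>0$. Then
\begin{enumerate}[\rm (a)]
\item\label{i:ta} $k$ is bounded near $1$;
\item\label{i:tb} $k(y)\le4C\,k(x)$ for $1<x<y$;
\item\label{i:tc} $k(2)\le8C\,k(x)$ for $0<x<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma=\diag(\frac23,\frac13)$ and let $\rho$ be its conjugate by the
rotation through the angle $\theta$. By \eqref{e:basis},
$S_f(\rho\|\sigma)=O(\theta^2)$. Measurement in the basis $(1,\pm1)/\sqrt2$
sends $\sigma$ to $\frac12I$ and $\rho$ to $\frac12\diag(1+h,1-h)$, where
$h=\frac13\sin2\theta$. Hence $f(1+h)+f(1-h)=O(h^2)$. Since $f\ge0$,
item~\ref{i:ta} follows.

Next, \eqref{e:cdpi} extends to arbitrary $A_0,B_0\in\PP_2$ and channels $\Phi$
on $M_2(\C)$. Indeed, apply it to $\Phi\oplus\mathrm{id}$ and the states
$\epsilon A_0\oplus(1-\epsilon\tr A_0)$ and
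$\epsilon B_0\oplus(1-\epsilon\tr B_0)$. By item~\ref{i:ta}, the last summand
contributes $O(\epsilon^2)$ to each side. Divide by $\epsilon$ and let
$\epsilon\to0$.

Now let $(x,y)$ satisfy either $1<x<y$, or $0<x<1$ and $y=2$. Put
\[
 c=x-1,\qquad \alpha_2=\frac{c}{y-1},\qquad \alpha_1=2-\alpha_2,\qquad
 \beta=\frac{y\,\alpha_1}{c+\alpha_1}>0,
\]
and
\[
 B=\begin{pmatrix}\beta&0\\0&1\end{pmatrix},\qquad
 v=\frac1{\sqrt2}\begin{pmatrix}\sqrt\beta\\1\end{pmatrix},\qquad
 A=B+c\,vv^*.
\]
Since $v^*B^{-1}v=1$, we have $B-vv^*\succeq0$ and $A\succ0$. Both $vv^*$ and
$B-vv^*$ have trace $w=(\beta+1)/2$. The channel
\[
 \Phi(Z)=\frac1w\big(Z_{11}\,vv^*+Z_{22}\,(B-vv^*)\big)
\]
sends $w\diag(x,1)$ to $A$ and $wI$ to $B$. Consequently
$S_f(A\|B)\le Cw\,f(x)$.

The vector $(\alpha_1/\sqrt\beta,\ \alpha_2)$ is an eigenvector of $A$ with
eigenvalue $y$. All terms in \eqref{e:basis} are nonnegative. Keeping only the
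one that pairs this eigenvector with the eigenvector $(0,1)$ of $B$ gives
\[
 S_f(A\|B)\ge\frac{\alpha_2^2\,f(y)}{\alpha_1^2/\beta+\alpha_2^2}.
\]
Because $\alpha_2^2f(y)=c^2k(y)$ and $f(x)=c^2k(x)$, we obtain
\[
 k(y)\le C\,\Theta\,k(x),\qquad
 \Theta=\tfrac12(\beta+1)\big(\alpha_1^2/\beta+\alpha_2^2\big).
\]

If $1<x<y$, then $0<\alpha_2<1<\alpha_1$. From $y\alpha_2=c+\alpha_2$ we get
$\beta\alpha_2=\alpha_1(c+\alpha_2)/(c+\alpha_1)\le\alpha_1$, and from
$(y-1)\alpha_1>c$ we get $\beta>1$. Hence
\[
 \Theta\le\tfrac12\big(2\alpha_1^2+\alpha_1\alpha_2+\alpha_2^2\big)
 \le(\alpha_1+\alpha_2)^2=4,
\]
which proves item~\ref{i:tb}. If $0<x<1$ and $y=2$, then $\alpha_2=c\in(-1,0)$
and $\beta=\alpha_1\in(2,3)$. Thus $\Theta=\frac12(\beta+1)(\beta+c^2)\le8$,
which proves item~\ref{i:tc}.
\end{proof}

\subsection{Quasi-concave functions}
The following lemma is essentially Peetre's description of interpolation
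functions \cite{Pee68}. We include the short argument.

\begin{lemma}\label{l:peetre}
If item~\ref{i:c-k} of Theorem~\ref{t:constant} holds with constant $C>0$, then
there is an operator convex $g$ with $g\le f\le4Cg$.
\end{lemma}

\begin{proof}
The function $h(x)=xk(x)$ satisfies $h(y)\le C\max\{1,y/x\}h(x)$. Hence
\[
 h^*(y)=\inf_{x\ne1}\,(1+y/x)\,h(x)
\]
satisfies $h(y)/C\le h^*(y)\le2h(y)$ for $y\ne1$. It is nonnegative,
nondecreasing and concave, so
\[
 h^*(y)=a+by+\int_{(0,\infty)}\min\{y,\lambda\}\,dm(\lambda)
\]
for some $a,b\ge0$ and a positive measure $m$. Let
\[
 k_0(y)=b+\frac ay+\int_{(0,\infty)}\frac{\lambda}{y+\lambda}\,dm(\lambda).
\]
Since $\frac12\min\{y,\lambda\}\le y\lambda/(y+\lambda)\le\min\{y,\lambda\}$,
we have $\frac12h^*(y)\le yk_0(y)\le h^*(y)$, and so $k/(2C)\le k_0\le2k$. The
function $g(x)=\frac12(x-1)^2k_0(x)$ is of the form \eqref{e:kraus} and
satisfies the required inequalities.
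\end{proof}

\subsection{Proof of Theorem~\ref{t:constant}}
Item~\ref{i:c-all} contains item~\ref{i:c-three}, and item~\ref{i:c-k} implies
item~\ref{i:c-oc} by Lemma~\ref{l:peetre}. If item~\ref{i:c-oc} holds, then
$S_g\le S_f\le CS_g$ by \eqref{e:basis}, and Theorem~\ref{t:petz} applied to
$g$ gives item~\ref{i:c-all}.

It remains to deduce item~\ref{i:c-k} from item~\ref{i:c-three}, and we may
assume $f$ is not identically zero. The hypotheses hold for $\tf$ as well,
where $k$ is replaced by $\widetilde k(x)=k(1/x)/x$. At least one of $f$ and
$\tf$ is positive somewhere in $(1,\infty)$. That function is positive at $2$,
by convexity or by Lemma~\ref{l:tests}\,\ref{i:tb}. It is then positive at
$\frac12$ by Lemma~\ref{l:tests}\,\ref{i:tc}. Hence $k(2)>0$ and
$\widetilde k(2)>0$.

We claim there is a $C'$ such that $k(y)\le C'k(x)$ whenever $x<y$ and
$x,y\ne1$. For $x>1$ this is Lemma~\ref{l:tests}\,\ref{i:tb}. For
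$y\le\frac12$, convexity gives $f(y)\le\frac{1-y}{1-x}f(x)$, and so
$k(y)\le2k(x)$. In the remaining case $x<1$ and $y>\frac12$. Here $k(y)$ is
bounded above by items~\ref{i:ta} and \ref{i:tb} of Lemma~\ref{l:tests} and
continuity, while $k(x)\ge k(2)/(8C)>0$ by item~\ref{i:tc}. This proves the
claim.

The same claim for $\widetilde k$ says that $yk(y)\le C'xk(x)$ whenever $y<x$,
after enlarging $C'$ if necessary. Together the two inequalities are
item~\ref{i:c-k}.\qed

\end{document}
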